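\documentclass[a4paper,12pt]{article}
\usepackage{cite}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Period of the Opening Angle\\ and the Quantum Area Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canonical derivations of the ``universal'' black hole spectrum, $A=8\pi l_P^2n$ or $S_W=2\pi n$, assume that a $2\pi$ shift of the opening angle at the Euclidean horizon is a gauge transformation. Other treatments reject any periodicity and find a continuum. In this letter we calculate the period, imposing no symmetry on the slices. For a connected horizon $B$, in any dimension and any covariant metric theory, a shift by $2\pi k$ is generated by the constraints if and only if $k$ is even and $k\chi(B)=0$, where $\chi$ is the Euler characteristic. We also evaluate exactly the action around every closed loop of slices. The Bohr--Sommerfeld rule then gives $S_W=\pi n$ whenever $\chi(B)=0$, and thus in every odd dimension, with no periodicity assumed. It gives no condition on the entropy when $\chi(B)\neq0$, as for the four-dimensional Schwarzschild solution. The spacing $8\pi$ is recovered within each of a set of sectors, which we identify. Applied to rotations, the same rule returns the usual quantization of spin.
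\end{abstract}
\newpage

\subsection*{Background and motivation:}

Bekenstein argued from the adiabatic invariance of the horizon area that a quantum black hole should have the levels \cite{bek}
\be
A_n\;=\;\epsilon\, l_P^2\, n\;,\qquad l_P^2=\hbar G_N\;,
\label{bek}
\ee
with $n$ an integer. The value of $\epsilon$ has been disputed ever since. State counting favours four times the logarithm of an integer \cite{bm}, and Hod's reading of the quasinormal modes selects $4\ln3$ \cite{hod}. Maggiore's reading of the same modes gives $8\pi$ \cite{mag}, as do several canonical calculations \cite{bk1,bk2,bdk,gm,rop}.

A particularly direct and general canonical argument is due to Medved \cite{med}, who refined that of Ropotenko \cite{rop}. One [{\it i}] takes from Carlip and Teitelboim \cite{ct} the fact that $A/8\pi G_N$ is conjugate to the opening angle $\Theta$ at the Euclidean horizon, [{\it ii}] regards $\Theta\to\Theta+2\pi$ as a gauge transformation, and [{\it iii}] requires the phase of an area eigenstate to be single valued. This yields $\epsilon=8\pi$. In a generic theory it yields, for the Wald entropy,
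\be
S_W\;=\;2\pi n\;,
\label{old}
\ee
a spectrum also proposed in \cite{kps}.

The first step has since been extended to higher-derivative theories \cite{bh,dmr}, and the third is the Bohr--Sommerfeld rule. The second has, to our knowledge, remained an assumption. The reduced phase-space program imposes it as a condition \cite{bk2,bdk,gm}. The Dirac quantization of dilaton gravity in \cite{bk1} demands periodicity in the polar angle of a momentum variable. Brustein and Hadad reject periodicity, because cones of different angles are different geometries, and they obtain a continuous spectrum \cite{bh}. It is also known that passing to a cover of the cylindrical phase space moves the zero point \cite{bkss}, and that in two dimensions the gauge symmetries of the first-order formalism connect sectors of different winding number \cite{ss,strobl}.

Yet the metric theory comes with definite gauge transformations, namely those generated by its constraints. So there are two well-posed questions: [{\it a}] which shifts of $\Theta$ do the constraints of the unreduced theory generate, and [{\it b}] what phase does a state acquire under such a shift, given that a motion along the constraints can itself carry action? We answer both. The tools are classical results on immersions together with Wald's Noether-charge identity; what is new is their application to the opening angle.

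As in \cite{med,bk1}, we work in the real Euclidean theory and quantize by rule [{\it iii}]. Our answers to [{\it a}] and [{\it b}] are exact statements about the classical theory. The spectrum that follows from them is a leading-order semiclassical one. We do not compute fluctuation (Maslov) phases, which could move the zero point, and we make no claim about the Lorentzian theory.

\subsection*{Our proposal:}

We start with Einstein's theory in $D\geq3$ dimensions, with any cosmological constant. By a black hole we mean a smooth Riemannian solution on
\be
M\;=\;\C\times B\;,
\ee
where $B$ is a closed, connected, oriented manifold of dimension $D-2$, and the rotations of the coordinate $z=x+iy\in\C$ are isometries. Their generator $\xi=x\partial_y-y\partial_x$ has unit surface gravity, and the horizon is $\{0\}\times B$. The Euclidean Schwarzschild--Tangherlini, BTZ and topological anti-de Sitter solutions are of this form, as are the real Riemannian Kerr and Myers--Perry solutions. No fall-off conditions will be needed.

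A {\it slice} is an immersion $f$ of $\Sigma=\R\times B$ into $M$ such that, for some $R$ and $\Theta$,
\be
f(s,b)=(s,b)\quad{\rm for}\;\; s\leq-R\;,\qquad
f(s,b)=(e^{i\Theta}s,b)\quad{\rm for}\;\; s\geq R\;.
\label{ends}
\ee
In between it is arbitrary.\footnote{Self-intersections are allowed. The canonical variables on $\Sigma$ do not register them, and one end cannot be turned through a full circle without crossing the other.} Families of slices are understood to be smooth, with a common $R$, and along a family we follow $\Theta$ continuously as a real number. We consider all the slices that can be joined by a family to the straight one, $f_0(s,b)=(s,b)$.

Each slice carries Cauchy data $(h_{ij},K_{ij})$ that solve the constraints. Since rotations are isometries, the data at large $|s|$ do not depend on $\Theta$. Conversely, the data determine the slice. Indeed, along any curve in $\Sigma$ the Gauss--Weingarten equations are ordinary differential equations for $f$, $df$ and the unit normal, and (\ref{ends}) fixes their initial values at the left end. A family of Cauchy data therefore closes exactly when the family of slices does.

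A {\it gauge transformation} is a family $f_t$ along which $\Theta$ is constant. The velocity $\partial_tf_t$ then consists of a lapse and a shift of compact support. These are the hypersurface deformations generated by the Hamiltonian and momentum constraints \cite{hkt,lw}. We write $f\sim f'$ for slices related in this way.

To realize a given opening angle, take a smooth function $\tau(s)$ that equals $0$ for $s\leq-R$ and $\Theta$ for $s\geq R$, and put
\be
f_\Theta(s,b)=(\gamma(s),b)\;,\qquad \gamma(s)=s\,e^{i\tau(s)}\;.
\label{std}
\ee
This is an immersion because $\gamma'=e^{i\tau}(1+is\tau')$ never vanishes. Writing $\gamma'=|\gamma'|e^{i\beta}$, we see that $\beta(s)$ runs from $0$ to $\Theta$. Linear interpolation between two profiles $\tau$ with the same $\Theta$ is a gauge transformation, so the profile is immaterial. When $\tau$ approaches a step at $s=0$, the right half of the slice has been swept about the horizon through a wedge of angle $\Theta$. Thus $\Theta$ is the variable of \cite{ct}.

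Only a shift by a multiple of $2\pi$ can be gauge, since the ends must agree. Our answer to question [{\it a}] is
\be
\boxed{\;f_{\Theta+2\pi k}\sim f_\Theta\quad\Longleftrightarrow\quad
k\;\;{\rm is\;even\;\;and}\;\;k\,\chi(B)=0\;.\;}
\label{period}
\ee
The proof consists of a reduction, two obstructions and a construction. Being an immersion does not depend on the metric, so throughout the proof we give $M$ an auxiliary product metric that is flat on $\C$.

\medskip
\noindent{\it Reduction.}
The left side of (\ref{period}) holds if and only if there is a closed loop of slices along which the angle increases by $2\pi k$. In one direction, turn $f_\Theta$ into $f_{\Theta+2\pi k}$ and return by the gauge transformation. In the other, let $f_t$, $0\leq t\leq1$, be a loop based at $f_\Theta$ with angle $\Theta+c(t)$, where $c(0)=0$ and $c(1)=2\pi k$. Choose a smooth step $\eta(s)$ that rises from $0$ to $1$ in the region $s\geq R$, and multiply the $\C$-component of $f_t$ by $e^{i(2\pi k-c(t))\eta(s)}$. The result is a gauge transformation from $f_{\Theta+2\pi k}$ to $f_\Theta$. The set of windings $k$ of closed loops is a subgroup of $\Z$ that does not depend on the base point. So we may take $\Theta=0$.

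\medskip
\noindent{\it First obstruction: $k\chi(B)=0$.}
Choose a vector field $v$ on $B$ with nondegenerate zeros. Then $Z=\partial_x+v$ vanishes nowhere on $M$. Consider a slice with $\Theta\in2\pi\Z$ and unit normal $\nu$. The tangential part of $Z$ is a vector field on $\Sigma$. It has no zeros for $|s|\geq R$, and at each of its zeros $Z\cdot\nu\neq0$. During a gauge transformation, the zeros with $Z\cdot\nu>0$ can neither escape through the ends nor meet those with $Z\cdot\nu<0$. Their total index $N$ is therefore gauge invariant.

On $f_{2\pi k}$ we have $\nu=ie^{i\beta}$ and $Z\cdot\nu=-\sin\beta$, while the tangential part of $Z$ is $|\gamma'|^{-1}\cos\beta\;\partial_s+v$. The zeros that count lie where $v=0$ and $\beta=-\pi/2$ modulo $2\pi$. After a small deformation of $\gamma$ we may assume that $\beta'\neq0$ there, and each zero then contributes the sign of $\beta'$ times the index of $v$. Since $\beta$ makes $k$ net turns, the Poincar\'e--Hopf theorem gives
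\be
N\;=\;k\,\chi(B)\;.
\ee
This must equal the value $N=0$ of the straight slice.\footnote{$N$ is also unchanged by every compactly supported diffeomorphism of $\Sigma$. The obstruction thus survives even if those not connected to the identity are declared to be gauge.}

\medskip
\noindent{\it Second obstruction: $k$ is even.}
Let $f_t$ be a gauge transformation from $f_0$ to $f_{2\pi k}$, and let $U$ be the rectangle $0\leq t\leq1$, $|s|\leq R$. On $\partial U\times B$, the $B$-component of $f_t(s,b)$ is just $b$. Collapsing $\partial U$ to a point $*$, we obtain from this component a map
\be
P:\;S^2\times B\to B\;,\qquad P(*,b)=b\;.
\ee
Fix $b_0\in B$ and a basis $e_i$ of $T_{b_0}B$, and let $p:S^2\to B$ be $P(\,\cdot\,,b_0)$. The vectors $\partial_sf_t$, $\nu$ and $df_t(e_i)$ form a frame of $\R^2\oplus p^*TB$ over $U$. This frame is constant on three sides of $U$. On the fourth, its first two vectors turn $k$ times. Hence the bundle $\R^2\oplus p^*TB$ over $S^2$ is clutched by $k$ times the generator of $\pi_1SO(D)=\Z_2$. In terms of the second Stiefel--Whitney class,
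\be
\langle p^*w_2(B),[S^2]\rangle\;=\;k\pmod2\;.
\label{w2}
\ee

Now the self-map $(q,b)\mapsto(q,P(q,b))$ of $S^2\times B$ preserves the fibres over $S^2$ and is the identity on one of them. By the homotopy exact sequence and Whitehead's theorem, it is a homotopy equivalence. Wu's formula implies that a homotopy equivalence of closed manifolds preserves their Stiefel--Whitney classes \cite{ms}. Moreover, $w_2(S^2\times B)={\rm pr}_B^*\,w_2(B)$. It follows that $P^*w_2(B)={\rm pr}_B^*\,w_2(B)$, and this class vanishes on $S^2\times\{b_0\}$. By (\ref{w2}), $k$ is even.

\medskip
\noindent{\it Construction.}
It remains to show that $f_{4\pi}\sim f_0$ when $\chi(B)=0$. We use the Smale--Hirsch theorem in its relative form \cite{smale,hirsch,em}:
\begin{quote}
Let $\dim\Sigma<\dim M$. Suppose that the differentials of two immersions $\Sigma\to M$ are joined by a homotopy of fibrewise injective bundle maps $T\Sigma\to TM$ that is constant outside a compact set. Then the immersions are joined by a smooth family of immersions that is constant outside a compact set.
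\end{quote}
The bundle maps in the hypothesis need not be the differentials of the maps that they cover.

The fibre $\R^2\oplus T_bB$ of $TM$ does not depend on $z$. So we may first deform the base map $(\gamma(s),b)$ linearly to $(s,b)$, leaving the maps on the fibres alone, and then scale $|\gamma'|$ to $1$. This turns $df_{4\pi}$ into $df_0$ followed by a rotation of $\R^2$ through the angle $\beta(s)$, which runs from $0$ to $4\pi$.

Because $B$ is connected and $\chi(B)=0$, Hopf's theorem supplies a unit vector field $v$ on $B$. Consequently
\be
TM\;=\;(\R^2\oplus\R v)\oplus v^\perp\;,
\ee
where the first summand is a trivial bundle of rank three. On that summand our rotation is a $4\pi$ loop in $SO(3)$, which is contractible (Dirac's belt trick). Apply one and the same contraction at every $b$, acting as the identity on $v^\perp$. This completes a homotopy from $df_{4\pi}$ to $df_0$ through injective bundle maps, constant for $|s|\geq R$. The Smale--Hirsch theorem gives $f_{4\pi}\sim f_0$, and (\ref{period}) is proved.

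\medskip
We now return to the physical metric and to question [{\it b}]. Let $\mathbf L$ be the Lagrangian $D$-form, let $\phi$ denote the fields, and define $\boldsymbol\theta$ by $\delta\mathbf L=d\boldsymbol\theta(\phi,\delta\phi)$ on shell. For every vector field $V$ one has the on-shell identity \cite{wald,iw}
\be
\boldsymbol\theta(\phi,{\cal L}_V\phi)\;=\;i_V\mathbf L+d\mathbf Q[V]\;,
\label{noether}
\ee
where the Noether charge $\mathbf Q[V]$ is local and linear in $V$. In Einstein's theory $\mathbf Q$ is the Komar form, and we orient $B$ so that $\int_B\mathbf Q[\xi]=A/8\pi G_N$.

Given a family $f_t$, follow the normal geodesics to extend it to local diffeomorphisms $F_t$ from a neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times\R$ into $M$. Put $\phi_t=F_t^*\phi$. The symplectic potential is the one-form
\be
\sigma(\partial_t)\;=\;\int_\Sigma\boldsymbol\theta(\phi_t,\partial_t\phi_t)\;.
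\ee
The integrand has compact support, because the data at the ends do not change. Apart from a total variation, which drops out of closed loops, $\sigma$ is the ADM form $\int\pi^{ij}\delta h_{ij}$.

To evaluate it, choose a volume form $\mu$ on $B$, write $\mathbf L=\ell(z,b)\,dx\wedge dy\wedge\mu$ on the solution, and define
\be
\mathbf Y\;=\;\Big(\int_0^1u\,\ell(uz,b)\,du\Big)\,(x\,dy-y\,dx)\wedge\mu\;.
\ee
This form is independent of the choice of $\mu$, is invariant under rotations, and obeys $d\mathbf Y=\mathbf L$. It vanishes at the horizon, and its pullback to the ends of any slice vanishes too. Hence $\Gamma[f]=\int_\Sigma f^*\mathbf Y$ is a finite, single-valued function of the slice.

Define $V$ by $dF_t(V)=\partial_tF_t$, so that $\partial_t\phi_t={\cal L}_V\phi_t$, and let $\mathbf Y_t=F_t^*\mathbf Y$. Cartan's formula converts (\ref{noether}) into
\be
\boldsymbol\theta(\phi_t,\partial_t\phi_t)\;=\;\partial_t\mathbf Y_t+d\big(\mathbf Q[V]-i_V\mathbf Y_t\big)\;.
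\label{cartan}
\ee
Near the left end $V=0$, and near the right end $V=\dot\Theta\,F_t^*\xi$. Integrating over $\Sigma$, we find
\be
\sigma(\partial_t)\;=\;\dot\Gamma+\dot\Theta\int_{\{z\}\times B}\big(\mathbf Q[\xi]-i_\xi\mathbf Y\big)\;,
\ee
where $z$ is a point far out along the right end. Since ${\cal L}_\xi\phi=0$ and ${\cal L}_\xi\mathbf Y=0$, the same identity with $V=\xi$ shows that $\mathbf Q[\xi]-i_\xi\mathbf Y$ is closed on $M$. We may therefore move $z$ to the origin, where $\mathbf Y=0$. This answers question [{\it b}]:
\be
\boxed{\;\sigma\;=\;d\Gamma+\Big(\int_B\mathbf Q[\xi]\Big)\,d\Theta\;.\;}
\label{action}
\ee
In particular, a closed loop of winding $k$ has action $kA/4G_N$, however complicated the deformation that closes it.

The slices of one black hole are the data reached from $f_0$ by gauge transformations and by the flow that the area generates. On this set an area eigenstate has the semiclassical phase $\exp(i\int\sigma/\hbar)$. Rule [{\it iii}] admits the black hole into the spectrum if this phase is single valued, that is, if
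\be
\oint\sigma\;\in\;2\pi\hbar\,\Z\qquad\mbox{for every closed loop of slices.}
\label{bs}
\ee
By (\ref{period}) and the reduction above, the windings that occur are all the even integers if $\chi(B)=0$, and only $k=0$ otherwise. So (\ref{bs}) is equivalent to
\be
\begin{array}{ll}
A\;=\;4\pi l_P^2\,n\;,\quad n=1,2,3,\ldots &\qquad{\rm if}\;\;\chi(B)=0\;,\\[4pt]
\mbox{no condition on }A&\qquad{\rm if}\;\;\chi(B)\neq0\;.
\end{array}
\label{area}
\ee

A closed manifold of odd dimension has $\chi=0$. The first line thus applies to all of our black holes when $D$ is odd. It also applies to toroidal horizons in $D=4$, and to any horizon with a circle factor, such as that of Schwarzschild times a Kaluza--Klein circle. The second line applies to spherical horizons when $D$ is even. As a check, for $D=3$ the horizon length comes in steps of $4\pi\hbar G_N$. This is the spacing of the Ponzano--Regge lengths $8\pi\hbar G_N(j+\frac12)$, $j=0,\frac12,1,\ldots$ \cite{pr,rov}, obtained here without a triad or an $SU(2)$ connection.

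Two features of the earlier literature can now be understood. Firstly, a symmetry-reduced model cannot detect the period. Its slices have the form $(\gamma(s),b)$, so its gauge transformations are deformations of immersed plane curves, and these conserve the turning number \cite{whitney}. The deformation that removes two turns has to depend on the position along the horizon. Secondly, there is no conflict with the observation of \cite{bh} that cones of different angles are different geometries. Wedges whose angles differ by $4\pi$ are different histories, but when $\chi(B)=0$ they end on gauge-equivalent Cauchy data.

The value $8\pi$ enters as follows. By (\ref{period}), the shifts $2\pi\Z$ taken modulo gauge form the group $\Z_2$ if $\chi(B)=0$, and $\Z$ otherwise. Once the single-valued factor $e^{i\Gamma/\hbar}$ is removed, an eigenstate is $\psi=\exp(iA\Theta/8\pi l_P^2)$. The states can be sorted into sectors on which $\psi(\Theta+2\pi)=e^{i\vartheta}\psi(\Theta)$, and in such a sector
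\be
A\;=\;8\pi l_P^2\Big(n+\frac{\vartheta}{2\pi}\Big)\;.
\label{sector}
\ee
For $\chi(B)=0$ the constraints allow only $\vartheta=0$ and $\vartheta=\pi$, much as a rigid rotor has integer and half-integer spins. For $\chi(B)\neq0$ they allow every $\vartheta$. The spectrum of \cite{med} is the sector $\vartheta=0$. One may choose to keep only that sector, but the choice is an additional postulate.

\subsection*{Generalizations:}

Now let $\mathbf L$ be any Lagrangian built covariantly from the metric, the Riemann tensor, tensor matter fields and finitely many of their covariant derivatives.\footnote{This is the class of \cite{iw}. It includes Lovelock and $f({\cal R})$ theories, and Abelian gauge potentials that are globally defined. Gravitational Chern--Simons terms and magnetically charged bundles lie outside it.} Let $\phi$ be a smooth real solution on $\C\times B$ with Riemannian metric and ${\cal L}_\xi\phi=0$. The Cauchy data of a slice are now the fields together with their normal derivatives. They include $h_{ij}$ and $K_{ij}$, so they still determine the slice, and compactly supported deformations are still gauge \cite{lw}.

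The proof of (\ref{period}) did not use the field equations. The proof of (\ref{action}) used only the invariance of the solution and the identity (\ref{noether}), which holds throughout this class with covariant $\boldsymbol\theta$ and $\mathbf Q$ \cite{iw}. The freedom to add a total variation or an exact form to $\boldsymbol\theta$ does not affect $\oint\sigma$, since the loops are closed and the variations have compact support. Finally, the Wald entropy is given by $\hbar S_W=2\pi\int_B\mathbf Q[\xi]$ \cite{wald,iw}. The actions of the closed loops of slices therefore form the group $2\hbar S_W\Z$ if $\chi(B)=0$, and they all vanish if $\chi(B)\neq0$. In place of (\ref{old}), rule (\ref{bs}) gives
\be
\boxed{\;\begin{array}{ll}
S_W\;\in\;\pi\Z&\qquad{\rm if}\;\;\chi(B)=0\;,\\[4pt]
\mbox{no condition on }S_W&\qquad{\rm if}\;\;\chi(B)\neq0\;.
\end{array}\;}
\label{wald}
\ee
No Einstein term or effective Newton constant is required. Two-dimensional theories belong to the second line: $B$ is then a point, and the first obstruction alone forces $k=0$.

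The dichotomy passes an independent test. In even dimensions one can add the Euler density to $\mathbf L$. This leaves the field equations unchanged but shifts $S_W$ by a multiple of $\chi(B)$ \cite{jm}. For example, adding $\alpha$ times the Gauss--Bonnet density to the scalar curvature in $D=4$ gives
\be
S_W\;=\;\frac{A+8\pi\alpha\,\chi(B)}{4l_P^2}\;.
\ee
Such a term changes $\sigma$ only by a total variation, so it cannot alter (\ref{bs}). Had the constraints quantized $S_W$ for $\chi(B)\neq0$, we would have a contradiction. They quantize it exactly when this ambiguity is absent. When it is present, imposing (\ref{old}) amounts to picking the sector $\vartheta=-2\pi\alpha\chi(B)/l_P^2$ in (\ref{sector}).

The quantization is also local to the horizon. A thin tube $\{|z|<\rho\}\times B$ is equivariantly diffeomorphic to $\C\times B$, so for $\chi(B)=0$ our loop of action $2\hbar S_W$ can be built inside it. The Cauchy data outside the tube do not change, and we obtain a closed loop of solutions of the constraints whatever lies there. Suppose, then, that a slice crosses several horizons, each along the diameter of such an invariant tube. Applied to these loops, the rule requires $S_W\in\pi\Z$ separately for every component with $\chi=0$.

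Lastly, we consider spin, for which \cite{med} anticipated selection rules tying the quantum numbers together. Let $D\geq4$ and $B=S^{D-2}\subset\R^{D-1}$. Suppose that the solution is also invariant under the rotations $a(\varphi)$ of $B$ through angles $\varphi_1,\ldots,\varphi_r$ in $r=\lfloor(D-1)/2\rfloor$ orthogonal planes. We allow the right end of a slice to be $(e^{i\Theta}s,a(\varphi)b)$. The form $\mathbf Y$ is invariant under these rotations as well, so the derivation of (\ref{action}) gives
\be
\sigma\;=\;d\Gamma+\frac{\hbar S_W}{2\pi}\,d\Theta+\sum_jJ_j\,d\varphi_j\;,\qquad
J_j=\int_B\mathbf Q[\partial_{\varphi_j}]\;.
\label{spinaction}
\ee
The $J_j$ are the angular momenta of the real Euclidean solution. We claim that a closed loop with $\Delta\Theta=2\pi k$ and $\Delta\varphi_j=2\pi m_j$ exists if and only if
\be
k\;\;{\rm is\;even}\;,\qquad k\,\chi(B)=0\;,\qquad \sum_jm_j\;\;{\rm is\;even}\;.
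\label{lattice}
\ee

Indeed, the same reduction as before shows that such a loop exists exactly when the slice
\be
(s,b)\;\mapsto\;\big(s\,e^{2\pi ik\eta(s)},\;a(2\pi m\,\eta(s))\,b\big)
\ee
is gauge equivalent to $f_0$. If $\sum m_j$ is even, the loop $s\mapsto a(2\pi m\eta(s))$ is contractible in $SO(D-1)$. Contracting it deforms this slice to $f_{2\pi k}$, and (\ref{period}) decides the matter.

If $\sum m_j$ is odd, suppose that a gauge transformation to $f_0$ existed. Its $B$-component would contract the same loop within the continuous self-maps of $B$. The sphere bundle $E\to S^2$ clutched by the loop would then be homotopy equivalent to $S^2\times S^{D-2}$, which has $w_2=0$. But $E$ is the unit sphere bundle of a vector bundle $W$ with $w_2(W)=\sum m_j\neq0$ modulo $2$. The bundle $TE\oplus\R$ is the pullback of $TS^2\oplus W$. Pullback to $E$ is injective in cohomology, because $W$ has rank at least three and so $E$ has a section. Thus $w_2(E)\neq0$, contradicting the homotopy invariance of $w_2$. This proves (\ref{lattice}).

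The lattice (\ref{lattice}) is a direct sum of a condition on $k$ and a condition on $m$. By (\ref{spinaction}), rule (\ref{bs}) is therefore equivalent to (\ref{wald}) together with
\be
J_j\in\hbar\Z\;\;\mbox{for all }j\;,\qquad{\rm or}\qquad
J_j\in\hbar\big(\Z+\tfrac12\big)\;\;\mbox{for all }j\;.
\ee
These are the weights of ${\rm Spin}(D-1)$, and no mixed selection rule arises at this order. The rule that gives half-integer $S_W/2\pi$ thus also gives the correct quantization of angular momentum, half-integers included.\footnote{The possibility of half-integer spin in pure gravity, through the $2\pi$ rotation of an end, goes back to Friedman and Sorkin \cite{fs}. A recent path-integral derivation of spin quantization for black holes is given in \cite{git}.}

\subsection*{Summary:}

We have replaced the assumed periodicity of the opening angle by a calculation in the unreduced Euclidean theory. A shift by $2\pi$ is never generated by the constraints. A shift by $4\pi$ is generated by them exactly when the horizon has vanishing Euler characteristic, and the resulting loop has action $2\hbar S_W$ in every theory of the class considered. At the Bohr--Sommerfeld level, such horizons have $S_W=\pi n$, or $A=4\pi l_P^2n$ in Einstein's theory, while the entropy of the others is left continuous. The spacing $8\pi$ holds within each sector of fixed $\vartheta$, and the topology of the horizon decides whether there are two such sectors or a whole circle of them.

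\end{document}
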